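\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\free}{\textup{free}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMb}{\mathcal{M}^{\textup{br}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\Fext}{\mathcal{F}_{\textup{ext}}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Sharp bounds on the Wiener density of the KPZ line ensemble}
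\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the increments of finitely many curves of the scaled KPZ line ensemble have a bounded density with respect to Brownian motion, uniformly in $t\geq1$, and we find the size of the bound. For $m$ fixed curves on $[-s/2,s/2]$, the supremum of the density is $\exp(ms^3/24+O(s^{9/4}))$. Once the parabola is removed, the logarithm of the supremum is at most a universal constant times $s\sum_n\min\{n^{2/3},n^{1/2}t^{1/6}\}$, where $n$ runs over the indices of the curves. This holds for all $s,t>0$, and there is a matching lower bound for $s,t\geq1$. Both estimates also sharpen what is known for the Airy line ensemble. The proof combines the Gibbs property with log-concavity and uses no one-point tail bounds.
\end{abstract}
\maketitle

\section{Introduction}
The Kardar--Parisi--Zhang (KPZ) line ensemble is a sequence of random continuous curves whose first member is the narrow wedge solution of the KPZ equation at a fixed time. Corwin and Hammond \cite{CH16} constructed it and showed that it has a Gibbs property. Inside a bounded window, and given everything outside, the curves are Brownian bridges with a weight that discourages them from being out of order. In the long time limit the weight becomes a non-intersection condition, and one obtains the Airy line ensemble \cite{CH14}.

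By the Gibbs property, an event that is null for Brownian motion is null for the increments of these curves. In applications one also needs to transfer small positive probabilities. For the Airy line ensemble, Hammond \cite{Ham} proved that an event of Brownian bridge probability $\varepsilon$ has probability at most $D\varepsilon e^{D(\log\varepsilon^{-1})^{5/6}}$. Calvert, Hammond and Hegde \cite{CHH} replaced the bridge by a Brownian motion, and Dauvergne \cite{Dau} removed the factor $e^{D(\log\varepsilon^{-1})^{5/6}}$. For the KPZ line ensemble, the strongest comparison that we know of is due to Wu \cite{Wu21}. It is Hammond's bound for the bridge part of one curve, uniformly in $t\geq 1$. Wu asked whether a comparison with Brownian motion also holds. We consider the following stronger form of that problem.

\medskip
\noindent{\bf Question:} Is the probability of every event under the KPZ line ensemble at most a constant times its probability under Brownian motion? If so, what is the best constant?

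\subsection{The KPZ equation and the KPZ line ensemble}
The KPZ equation \cite{KPZ} is
\[
\partial_t\mathcal H=\tfrac12\partial_x^2\mathcal H+\tfrac12(\partial_x\mathcal H)^2+\dot{W},
\]
where $\dot W$ is a space-time white noise. Its narrow wedge solution is $\log\mathcal Z_1(t,x)$, where $\mathcal Z_1$ is the partition function of a continuum directed polymer from $(0,0)$ to $(t,x)$. Let $\mathcal Z_n(t,x)$ be the partition function of $n$ non-intersecting such polymers, as defined by O'Connell and Warren \cite{OW}, and let $\mathcal Z_0=1$. By \cite{Nic}, the KPZ line ensemble of \cite{CH16} is
\[
\mathcal H^t_n(x)=\log\frac{\mathcal Z_n(t,x)}{\mathcal Z_{n-1}(t,x)}+\log\big(t^{1-n}(n-1)!\big),\qquad n\in\N .
\]
We work with its scaled version $\fH^t$, and with the ensemble $\cA^t$ obtained by removing the parabola:
\[
\fH^t_n(x)\coloneqq t^{-1/3}\Big(\mathcal H^t_n(t^{2/3}x)+\frac t{24}+(n-1)\log t^{2/3}\Big),\qquad
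\cA^t_n(x)\coloneqq\fH^t_n(x)+\frac{x^2}2 .
\]
The additive constants differ between papers, and they have no effect on increments. As $t\to\infty$, the ensemble $\fH^t$ converges in law, locally uniformly, to a limit $\fH^\infty$ \cite{Wu23,Vir,DM,AH}. The corresponding ensemble $\cA^\infty$ is the stationary Airy line ensemble, with both coordinates rescaled by a factor $2^{1/3}$ so that the curves have diffusion parameter one.

\subsection{Main results}
Let $S\subset\N$ be finite and non-empty, and let $I=[a,b]$. Write $\bP_\free$ for the law of independent standard Brownian motions indexed by $S$ and started from zero at time $a$. For a line ensemble $\mathcal L$, let $\cM(\mathcal L;S,I)$ be the smallest $M\in[1,\infty]$ such that
\[
\bP\Big(\big(\mathcal L_n(x)-\mathcal L_n(a)\big)_{n\in S,\,x\in I}\in A\Big)\leq M\,\bP_\free(A)\qquad\text{for all Borel sets }A .
\]
This is the essential supremum of the Wiener density. The \emph{bridge part} of a function on $I$ is obtained by subtracting the affine function with the same values at $a$ and $b$. Define $\cMb(\mathcal L;S,I)$ in the same way as $\cM$, comparing the bridge parts of the curves with independent Brownian bridges. Note that $\cMb\leq\cM$.

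\begin{theorem}\label{thm:main}
For each $k\in\N$ there is a constant $D=D(k)$ with the following property. Let $t\in[1,\infty]$, let $S\subset\{1,\dots,k\}$ have $m\geq1$ elements, and let $I$ be an interval of length $s\geq1$.
\begin{enumerate}
\item[(i)] If $0\in I$, then
\[
\frac m2\int_Ix^2\,dx\leq\log\cM(\fH^t;S,I)\leq\frac m2\int_Ix^2\,dx+Ds^{9/4}.
\]
\item[(ii)] For every position of $I$,
\[
\frac{ms^3}{24}\leq\log\cMb(\fH^t;S,I)\leq\frac{ms^3}{24}+Ds^{9/4}.
\]
\end{enumerate}
For $t\in(0,1)$ the same bounds hold with $Dt^{-1/3}$ in place of $D$.
\end{theorem}

Every compact interval lies in one covered by (i), so the Wiener density is always bounded. Taking $S=\{k\}$ in (ii) improves the bound $D(k,s)\,\varepsilon\, e^{D(k,s)(\log\varepsilon^{-1})^{5/6}}$ of \cite[Theorem 1.3]{Wu21} to
\[
e^{s^3/24+Ds^{9/4}}\,\varepsilon ,
\]
for all $\varepsilon$, and the constant $1/24$ cannot be lowered.

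The cubic term is the energy of the parabola. Our second result shows that without the parabola the growth is linear in $s$. It also gives the dependence on $t$ and on the indices of the curves. Set
\[
\kappa_n=\kappa_n(t)\coloneqq\min\{n^{2/3},\,n^{1/2}t^{1/6}\},\qquad t\in(0,\infty].
\]

\begin{theorem}\label{thm:stat}
There are universal constants $c,C>0$ such that for all $t\in(0,\infty]$, all finite non-empty $S\subset\N$ and all intervals $I$ of length $s>0$,
\[
c\sum_{n\in S}\min\{\kappa_ns,(\kappa_ns)^2\}\leq\log\cM(\cA^t;S,I)\leq C\sum_{n\in S}\kappa_ns .
\]
\end{theorem}

The two sides have the same order when $\kappa_ns\geq1$ for all $n\in S$, and in particular when $s,t\geq1$. In that range, for the top $k$ curves,
\[
\log\cM(\cA^t;\{1,\dots,k\},I)\asymp s\min\{k^{5/3},\,k^{3/2}t^{1/6}\}.
\]
On short intervals the theorem says that the density is at most $1+O(s)$.

Theorem \ref{thm:main} also controls the normalizing constant in the Gibbs property, which is defined in Section \ref{sec:gibbs}. The proof in \cite{Wu21} starts from a tail bound for this constant with an unspecified coefficient in front of $s^3$.

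\begin{corollary}\label{cor:Z}
Let $t\in[1,\infty)$ and let $Z$ be the normalizing constant for the top $k$ curves of $\fH^t$ on an interval of length $s\geq1$. Then
\[
e^{ks^3/24}\leq\E[Z^{-1}]\leq e^{ks^3/24+D(k)s^{9/4}}.
\]
\end{corollary}

The closest earlier result is \cite[Corollary 1.3]{Dau}, which in our notation reads
\[
\log\cM(\fH^\infty;\{1,\dots,k\},[0,s])\leq D(k)s^3\qquad\text{for }s\geq1.
\]
The finiteness of $\E[Z^{-1}]$ for the Airy line ensemble also goes back to that paper. At $t=\infty$, what we add is the leading constant in Theorem \ref{thm:main}, the linear rate in Theorem \ref{thm:stat}, and the dependence of that rate on the curves. The paper \cite{Dau} also describes where the Airy density is small, which we do not address.

\begin{remark}
A remark in the arXiv version of \cite{Dau} states that the density of the stationary Airy line ensemble is unbounded, contrary to Theorem \ref{thm:stat}. Boundedness can, however, also be read off from \cite[Theorem 1.1]{Dau}. Let $f$ be the increments of the parabolic ensemble on $[0,s]$ and put $y_n=f_n(s)-\min f_n$. By the Cameron--Martin formula, removing the parabola multiplies the density by a constant times $\exp(\sum_n\int_0^sx\,df_n)\leq\exp(s\sum_ny_n)$. The cited theorem bounds the parabolic density by a constant times $\exp(-c\sum_ny_n^{3/2})$, and the product is bounded.
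\end{remark}

\begin{remark}
Two questions remain open. We do not claim that the exponent $9/4$ in the error term of Theorem \ref{thm:main} is optimal. Also, the two bounds in Theorem \ref{thm:stat} do not match when $\kappa_ns$ is small.
\end{remark}

\subsection{Gaussian domination and the lifting argument}
The proofs in \cite{Ham,CHH,Wu21} discard an unlikely set of boundary data, chosen in terms of $\varepsilon$, and this is where the correction factor arises. We discard nothing. We bound the density $F$ of $\cA^t$ at every path by means of two facts.

The first comes from a later paper of Wu \cite{Wu24}, who showed that the KPZ line ensemble is a limit of log-concave perturbations of Brownian motion and used this to bound its modulus of continuity. Since the increments of $\cA^t$ are centered, log-concavity gives
\begin{equation}\label{eq:introGD}
\E_\free\big[F(g+B)\big]\leq1\qquad\text{for every continuous path }g .
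\end{equation}
Borrowing a term from \cite{FSS}, we call this Gaussian domination. The second fact comes from the Gibbs property. If the curves are raised so that no gap between them shrinks, then $F$ drops by at most a factor $e^{-\text{area}}$, where the area is that swept out by the curves.

To bound $F(g)$, restrict the $n$-th coordinate of $B$ in \eqref{eq:introGD} to a tube of radius $R$. This has probability about $e^{-s/R^2}$. Then lift the top $n$ curves by an amount of order $R$, so that the noise closes no gap. The area is of order $nRs$. Hence $\log F(g)\lesssim s(R^{-2}+nR)$, and the best choice of $R$ gives $n^{2/3}s$. For finite $t$ it is enough that the noise does not increase the interaction on average. A lift of order $t^{1/3}R^2$ achieves this, and it gives $n^{1/2}t^{1/6}s$.

Restoring the parabola multiplies the density by an unbounded factor, which is large when a curve makes a high bump. Such a bump either opens a gap below the curve, and we show that this cancels the factor, or it is shared by many lower curves, which is unlikely. This leads to Theorem \ref{thm:main}.

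The view of the parabola as a force that presses the curves together appears in the work of Dauvergne and Syed \cite{DS}. Their identity $\E e^{\mathcal H^t_{n+1}(0)-\mathcal H^t_n(0)}=n/t$ is the first order term of the inequality \eqref{eq:gamma} that we use for the lower bound in Theorem \ref{thm:stat}.

\subsection{Outline}
Section \ref{sec:prelim} recalls the Gibbs property and log-concavity, and gives a formula for the density. Section \ref{sec:framework} reduces Theorem \ref{thm:stat} to three propositions, which are proved in Sections \ref{sec:entropy}, \ref{sec:qupper} and \ref{sec:qlower}. Section \ref{sec:parabola} proves Theorem \ref{thm:main} and Corollary \ref{cor:Z}.

\subsection{Notation}
Unless we say otherwise, $t\in(0,\infty)$ is fixed and omitted from the notation, and $\beta\coloneqq t^{1/3}$. Thus $\kappa_n=\min\{n^{2/3},(n\beta)^{1/2}\}$. The constants $c,C>0$ are universal and $D$ depends only on $k$. They may change from line to line. We write $\cN$ for a standard Gaussian variable or vector.

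A \emph{test function} is a sequence $h=(h_n)$ with finitely many non-zero terms, each of which is continuous, piecewise linear with finitely many pieces, and constant on its two unbounded pieces. We set
\[
\langle h,f\rangle\coloneqq\sum_n\int h_n'\,df_n,\qquad |h|^2\coloneqq\langle h,h\rangle .
\]

\section{The $\Ham$-Brownian Gibbs property and log-concavity}\label{sec:prelim}
\subsection{The Gibbs property}\label{sec:gibbs}
Let $\Ham_t(x)\coloneqq e^{\beta x}$. Fix $K\in\N$ and a compact interval $J$. Let $\Fext$ be the $\sigma$-field generated by $\fH$ outside $\{1,\dots,K\}\times\operatorname{int}J$. For curves $f_1,\dots,f_K$ on $J$, put $f_{K+1}=\fH_{K+1}$ and define the Boltzmann weight
\[
W(f)\coloneqq\exp\Big(-\sum_{n=1}^K\int_J\Ham_t\big(f_{n+1}(x)-f_n(x)\big)\,dx\Big).
\]

\begin{proposition}[\cite{CH16,Nic}]\label{pro:gibbs}
Given $\Fext$, the law of $(\fH_1,\dots,\fH_K)$ on $J$ has density $W/Z$ with respect to independent Brownian bridges with the same endpoints. Here the normalizing constant $Z$ is the expectation of $W$ under these bridges. Moreover, the ensemble $\cA$ is stationary under horizontal shifts.
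\end{proposition}

See \cite[Section 2.2]{DS} for a statement in the normalization of $\mathcal H^t$ used here.

\subsection{Log-concavity}
\begin{proposition}[\cite{Wu24,Har}]\label{pro:LC}
Let $h^1,\dots,h^d$ be orthonormal test functions and let $Y=(\langle h^i,\cA\rangle)_{i=1}^d$. Then $Y$ is centered, and its density with respect to the standard Gaussian measure on $\R^d$ is log-concave. For every convex $\phi:\R^d\to\R$,
\begin{equation}\label{eq:harge}
\E\,\phi(Y)\leq\E\,\phi(\cN).
\end{equation}
\end{proposition}

We explain how this is contained in the references. By \cite[Lemma 2.4 and Section 3]{Wu24}, the KPZ line ensemble is a limit in law of ensembles whose finite-dimensional marginals have log-concave densities with respect to those of independent Brownian motions or bridges, with deterministic drifts. For such an ensemble, Pr\'ekopa's theorem shows that the measure $e^{|y|^2/2}\,\bP(Y\in dy)$ is log-concave. This property survives weak limits, Brownian scaling of the curves and the addition of deterministic functions. The Gibbs property shows that $Y$ has a density. In particular $Y$ is integrable, and it is centered by stationarity. Finally, \eqref{eq:harge} is Harg\'e's inequality \cite[Theorem 1.1]{Har}, used in the same way in \cite{Wu24}.

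As a special case of \eqref{eq:harge}, every test function $h$ satisfies
\begin{equation}\label{eq:SG}
\E\exp\big(\langle h,\cA\rangle-|h|^2/2\big)\leq1 .
\end{equation}

\subsection{A formula for the density}
Fix $K\in\N$ and $J=[x_0,x_1]$. Let $\Omega$ be the space of continuous $g=(g_1,\dots,g_K)$ on $J$ with $g(x_0)=0$, equipped with the uniform norm and the Wiener measure $\bP_\free$. A \emph{fiber} is a set of the form $\{g\in\Omega:g(x_1)=y\}$. Let $\mathcal W$ be the set of $w=(w_1,\dots,w_K)$ in which $w_1,\dots,w_{K-1}$ are positive constants and $w_K$ is a positive continuous function on $J$. With the convention $g_{K+1}=0$, define
\[
\cE(g,w)\coloneqq\sum_{n=1}^K\int_J\Big(g_n+w_ne^{\beta(g_{n+1}-g_n)}\Big)\,dx .
\]

\begin{lemma}\label{lem:density}
There is a measurable family $(\pi_y)_{y\in\R^K}$ of $\sigma$-finite measures on $\mathcal W$ such that
\begin{equation}\label{eq:F}
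F(g)\coloneqq\int e^{-\cE(g,w)}\,\pi_{g(x_1)}(dw)
\end{equation}
is a density of $(\cA_n-\cA_n(x_0))_{n\leq K}$ with respect to $\bP_\free$. The function $F:\Omega\to[0,\infty]$ is lower semicontinuous on every fiber, and
\begin{equation}\label{eq:GD}
\E_\free\big[F(h+B)\big]\leq1\qquad\text{for every }h\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Write $G=(\cA_n-\cA_n(x_0))_{n\leq K}$. By the Cameron--Martin formula, the law of a Brownian bridge plus $x^2/2$ has a density proportional to $\exp(-\int_Jf)$ with respect to a Brownian bridge with the same endpoints. So, by Proposition \ref{pro:gibbs}, the law of $G$ given $\Fext$ has a density $\widetilde Z^{-1}e^{-\cE(g,w)}$ with respect to Brownian bridges from $0$ to $G(x_1)$, where
\[
w_n=e^{\beta(\cA_{n+1}(x_0)-\cA_n(x_0))}\quad(n<K),\qquad w_K(x)=e^{\beta(\cA_{K+1}(x)-\cA_K(x_0))}.
\]
The constant $\widetilde Z\in(0,\infty)$ is a function of $w$ and $G(x_1)$. Let $\rho(y)$ be the density of $G(x_1)$ with respect to the law of $B(x_1)$. We obtain \eqref{eq:F} by taking $\pi_y$ to be $\rho(y)\widetilde Z^{-1}$ times the conditional law of $w$ given $G(x_1)=y$.

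Since $\cE(\cdot,w)$ is continuous, Fatou's lemma gives lower semicontinuity on fibers. If $h$ is piecewise linear, then by the Cameron--Martin formula the left side of \eqref{eq:GD} equals the left side of \eqref{eq:SG}. A general $h\in\Omega$ is a uniform limit of piecewise linear functions in the same fiber. Lower semicontinuity and Fatou's lemma then give \eqref{eq:GD}.
\end{proof}

From now on $F$ denotes the everywhere defined version \eqref{eq:F}.

\section{Proof framework for Theorem \ref{thm:stat}}\label{sec:framework}
By stationarity we may take $I=[0,s]$. We bound $\log\cM$ in terms of two quantities. The first is $\Ent(S,s)$, the relative entropy of the law of $(\cA_n-\cA_n(0))_{n\in S}$ on $[0,s]$ with respect to $\bP_\free$. The second measures how far the variance of an increment falls below the Brownian value:
\[
v_n(\delta)\coloneqq\E\big[(\cA_n(\delta)-\cA_n(0))^2\big],\qquad q_n(\delta)\coloneqq\frac{\delta-v_n(\delta)}{\delta^2}.
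\]
By \eqref{eq:harge}, $0\leq q_n(\delta)\leq1/\delta$.

We will use the superadditivity of relative entropy. When the reference measure is a product, the entropy of a joint law is at least the sum of the entropies of its marginals.

\subsection{The core inequality}
We claim that
\begin{equation}\label{eq:core}
\Ent(S,s)\leq\log\cM(\cA;S,[0,s])\leq\Ent(S,s)+s\sum_{n\in S}\,\sup_{\delta>0}q_n(\delta).
\end{equation}
The proof rests on the next lemma. It is a Gaussian form of a known comparison between the maximum of a log-concave density and its entropy; compare \cite{Fra,BM}.

\begin{lemma}\label{lem:tangent}
Let $Y$ be a centered random vector in $\R^d$ with a log-concave density $f$ with respect to the standard Gaussian measure. Then
\[
\sup\log f\leq\E\log f(Y)+d-\E|Y|^2 .
\]
\end{lemma}

\begin{proof}
Fix $z$ with $f(z)>0$ and $\lambda\in(0,1)$. The integral of $f$ against the Gaussian measure is one. In this integral substitute $(1-\lambda)y+\lambda z$ for the variable, and use $f((1-\lambda)y+\lambda z)\geq f(y)^{1-\lambda}f(z)^\lambda$. This gives
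\[
1\geq(1-\lambda)^df(z)^\lambda\,\E\Big[f(Y)^{-\lambda}\exp\Big(\tfrac12|Y|^2-\tfrac12|(1-\lambda)Y+\lambda z|^2\Big)\Big].
\]
By Jensen's inequality and $\E Y=0$,
\[
0\geq d\log(1-\lambda)+\lambda\log f(z)-\lambda\,\E\log f(Y)+\Big(\lambda-\frac{\lambda^2}2\Big)\E|Y|^2-\frac{\lambda^2}2|z|^2 .
\]
Divide by $\lambda$ and let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[{\bf Proof of \eqref{eq:core}}]
The first inequality is immediate from the definitions. For the second, let $\delta=2^{-j}s$ and let $Y$ be the vector with coordinates
\[
\delta^{-1/2}\big(\cA_n(i\delta)-\cA_n((i-1)\delta)\big),\qquad n\in S,\ 1\leq i\leq2^j.
\]
By Proposition \ref{pro:LC}, Lemma \ref{lem:tangent} applies to $Y$. The relative entropy of $Y$ is at most $\Ent(S,s)$. By stationarity,
\[
d-\E|Y|^2=\sum_{n\in S}2^j\big(1-v_n(\delta)/\delta\big)=s\sum_{n\in S}q_n(\delta).
\]
Hence the required comparison holds for all events that depend on finitely many dyadic times. These form an algebra that generates the Borel $\sigma$-field, so the monotone class theorem finishes the proof.
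\end{proof}

\subsection{Three key propositions}
\begin{proposition}\label{pro:entropy}
For all finite $S\subset\N$ and $s>0$, we have $\Ent(S,s)\leq4s\sum_{n\in S}\kappa_n$.
\end{proposition}

\begin{proposition}\label{pro:qupper}
For all $n\in\N$ and $\delta>0$, we have $q_n(\delta)\leq C\kappa_n$.
\end{proposition}

\begin{proposition}\label{pro:qlower}
For all $n\in\N$ and $0<\delta\leq1/\kappa_n$, we have $q_n(\delta)\geq c\kappa_n$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm:stat}}]
First let $t<\infty$. The upper bound follows from \eqref{eq:core} and Propositions \ref{pro:entropy} and \ref{pro:qupper}.

For the lower bound, cut $[0,s]$ into $N_n=\lceil\kappa_ns\rceil$ intervals of length $\delta_n=s/N_n\leq1/\kappa_n$. The normalized increment of $\cA_n$ over each of them is centered and has variance $\sigma^2\leq1-c\kappa_n\delta_n$, by Proposition \ref{pro:qlower}. Gaussian laws maximize differential entropy for a given variance. So the relative entropy of this increment with respect to $\cN$ is at least
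\[
\tfrac12(\sigma^2-1-\log\sigma^2)\geq\tfrac14(1-\sigma^2)^2\geq c(\kappa_n\delta_n)^2 .
\]
Superadditivity over intervals and curves gives $\Ent(S,s)\geq c\sum_{n\in S}(\kappa_ns)^2/\lceil\kappa_ns\rceil$. The lower bound now follows from \eqref{eq:core}.

Now let $t\to\infty$. An inequality $\mu\leq M\bP_\free$ between measures is preserved under weak limits of $\mu$, which gives the upper bound for $\cA^\infty$. Proposition \ref{pro:qlower} is an upper bound on a second moment, so it passes to the limit by Fatou's lemma. Since $\cA^\infty$ is stationary, the proof of the lower bound applies to it as well.
\end{proof}

\section{The lifting lemma and proof of Proposition \ref{pro:entropy}}\label{sec:entropy}
\subsection{The lifting lemma}
For $R\geq0$ define $\theta(R)\coloneqq\min\{R,\beta R^2/2\}$. A centered random variable $\zeta$ with $|\zeta|\leq R$ satisfies
\begin{equation}\label{eq:hoeffding}
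\E e^{\pm\beta\zeta}\leq\cosh(\beta R)\leq e^{\beta\theta(R)}.
\end{equation}
Considering the two cases in the definition of $\kappa_n$, we see that $n\theta(\kappa_n^{-1/2})\leq\kappa_n$. Since $\theta(\lambda R)\leq\lambda\theta(R)$ for $\lambda\in[0,1]$, it follows that
\begin{equation}\label{eq:theta}
(2n-1)\,\theta\big(\lambda\kappa_n^{-1/2}\big)\leq2\lambda\kappa_n\qquad\text{for }\lambda\in[0,1].
\end{equation}

\begin{lemma}\label{lem:lift}
In the setting of Lemma \ref{lem:density}, let $R_1,\dots,R_K$ be non-negative continuous functions on $J$ that vanish at both endpoints. There is a deterministic $u\in\Omega$ with the following property. Let $\zeta$ be a random element of $\Omega$ with independent components, such that $\E\zeta_n(x)=0$ and $|\zeta_n(x)|\leq R_n(x)$ for all $n$ and $x$. Let $\Phi$ be an integrable random variable on the same probability space. Then for every $g\in\Omega$,
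\[
\E\big[e^{\Phi}F(g+u+\zeta)\big]\geq F(g)\exp\Big(\E\Phi-\sum_{n=1}^K(2n-1)\int_J\theta(R_n)\,dx\Big).
\]
\end{lemma}

\begin{proof}
Set $R_{K+1}=u_{K+1}=\zeta_{K+1}=0$ and
\[
u_n\coloneqq\theta(R_n)+2\sum_{j>n}\theta(R_j).
\]
Then $u_n-u_{n+1}=\theta(R_n)+\theta(R_{n+1})$ and $\sum_nu_n=\sum_n(2n-1)\theta(R_n)$. Let $\xi=u+\zeta$. By independence and \eqref{eq:hoeffding}, we have $\E e^{\beta(\xi_{n+1}(x)-\xi_n(x))}\leq1$ for all $n\leq K$ and $x\in J$. Therefore, for each fixed $w\in\mathcal W$,
\[
\E\,\cE(g+\xi,w)\leq\cE(g,w)+\sum_n\int_Ju_n\,dx .
\]
Jensen's inequality gives
\[
\E\,e^{\Phi-\cE(g+\xi,w)}\geq e^{-\cE(g,w)}\exp\Big(\E\Phi-\sum_n\int_Ju_n\,dx\Big).
\]
The function $\xi$ vanishes at both endpoints, so $g+\xi$ lies in the same fiber as $g$. Integrating against $\pi_{g(x_1)}$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pro:entropy}}
We first prove that for every $L>0$,
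\begin{equation}\label{eq:long}
\log\cM(\cA;S,[0,L])\leq\sum_{n\in S}\Big(4\kappa_n(L+2)+\frac1{2\kappa_n}\Big).
\end{equation}
Take $K=\max S$ and $J=[-1,L+1]$. Given continuous curves $g=(g_n)_{n\in S}$ on $[0,L]$ that start at zero, define $\iota g\in\Omega$ as follows. The curves with $n\in S$ are extended to be constant on $[-1,0]$ and on $[L,L+1]$, and the other curves are zero.

A sample $B$ of $\bP_\free$ on $\Omega$ decomposes as $B=\iota B'+B''$. Here $B'$ consists of the increments of $B$ on $S\times[0,L]$, and $B''$ carries all other increments and is independent of $B'$. Hence
\[
F_S(g)\coloneqq\E\,F(\iota g+B'')
\]
is a Wiener density for the increments of $\cA$ on $S\times[0,L]$.

Let $X$ be independent of $B''$, with the law of $B'$ conditioned on the event that $\sup|B'_n|\leq\kappa_n^{-1/2}$ for all $n\in S$. Let $p$ be the probability of this event. Optional stopping for the martingales $e^{\pi^2\kappa_nx/8}\cos(\pi\kappa_n^{1/2}B_n'(x)/2)$ gives
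\[
p\geq\exp\Big(-\frac{\pi^2L}8\sum_{n\in S}\kappa_n\Big).
\]
The curves $\iota X$ do not vanish at $L+1$, so we write $\iota X=\zeta+\varrho$, where $\varrho_n(x)=X_n(L)(x-L)_+$ for $n\in S$ and $\varrho_n=0$ otherwise. Let $\chi$ be the function that equals one on $[0,L]$, vanishes at $-1$ and $L+1$, and is linear on the two remaining intervals. Put $R_n=\kappa_n^{-1/2}\chi$ for $n\in S$ and $R_n=0$ otherwise. The components of $\zeta$ are independent and symmetric in law, and $|\zeta_n|\leq R_n$. Let $u$ be given by Lemma \ref{lem:lift}.

Apply \eqref{eq:GD} with $h=\iota g+u$, and restrict $B'$ to the event above. Then remove $\varrho$ by the Cameron--Martin formula for the increments of $B''$ on $[L,L+1]$. We obtain
\[
1\geq p\,\E\,F(\iota g+u+\zeta+\varrho+B'')=p\,\E\big[e^\Phi F(\iota g+B''+u+\zeta)\big],\qquad\Phi=\langle\varrho,B''\rangle-\tfrac12|\varrho|^2 .
\]
Since $X$ is symmetric,
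\[
\E[\Phi\mid B'']=-\frac12\sum_{n\in S}\E X_n(L)^2\geq-\sum_{n\in S}\frac1{2\kappa_n}.
\]
Apply Lemma \ref{lem:lift} conditionally on $B''$ and use \eqref{eq:theta}. This gives
\[
1\geq p\,F_S(g)\exp\Big(-\sum_{n\in S}\Big(\frac1{2\kappa_n}+2\kappa_n(L+2)\Big)\Big).
\]
As $\pi^2/8<2$, this proves \eqref{eq:long}.

By stationarity and superadditivity, for every $N\in\N$,
\[
N\Ent(S,s)\leq\Ent(S,Ns)\leq\log\cM(\cA;S,[0,Ns]).
\]
Insert \eqref{eq:long}, divide by $N$ and let $N\to\infty$.\qed

\section{Proof of Proposition \ref{pro:qupper}}\label{sec:qupper}
We compare $q_n$ at consecutive dyadic scales. Fix $n$ and $\delta>0$. Let $h$ be the test function whose only non-zero component is
\[
h_n(x)=(2\delta)^{-1/2}\big(\min\{x,2\delta-x\}\big)_+ .
\]
Then $|h|=1$, and
\[
Y_\delta\coloneqq\langle h,\cA\rangle=(2\delta)^{-1/2}\big(2\cA_n(\delta)-\cA_n(0)-\cA_n(2\delta)\big).
\]
The parallelogram law and stationarity give $v_n(2\delta)+2\delta\,\E Y_\delta^2=4v_n(\delta)$. Equivalently,
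\begin{equation}\label{eq:haar}
q_n(\delta)-q_n(2\delta)=\frac{1-\E Y_\delta^2}{2\delta}.
\end{equation}

\begin{lemma}\label{lem:haar}
If $z\coloneqq\kappa_n\delta\leq1$, then $1-\E Y_\delta^2\leq Cz^{9/8}$.
\end{lemma}

\begin{proof}
Take $K=n$ and $J=[0,2\delta]$. Write $B=\cN h+B''$, where $\cN=\langle h,B\rangle$ is independent of $B''$. Then $f(y)\coloneqq\E\,F(yh+B'')$ is a density of $Y_\delta$ with respect to the standard Gaussian measure.

Let $R=z^{-1/8}\geq1$. Let $\zeta=\cN'h$, where $\cN'$ is independent of $B''$ and has the law of $\cN$ conditioned on $|\cN|\leq R$. We apply Lemma \ref{lem:lift} with $R_n=Rh_n$ and $R_j=0$ for $j<n$. Since $Rh_n\leq R\delta^{1/2}=z^{3/8}\kappa_n^{-1/2}$, the bound \eqref{eq:theta} gives
\[
(2n-1)\int_J\theta(R_n)\,dx\leq4z^{11/8}.
\]
By \eqref{eq:GD}, and then by Lemma \ref{lem:lift} with $\Phi=0$ applied conditionally on $B''$,
\[
1\geq\bP(|\cN|\leq R)\,\E\,F(yh+B''+u+\zeta)\geq\bP(|\cN|\leq R)\,e^{-4z^{11/8}}f(y).
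\]
We have $\bP(|\cN|>R)\leq\min\{1/2,\,CR^{-12}\}$, and $R^{-12}=z^{3/2}$. Hence $f\leq1+Cz^{11/8}$ everywhere. It follows that
\begin{align*}
\E Y_\delta^2&\geq R^2-\E(R^2-Y_\delta^2)_+\geq R^2-(1+Cz^{11/8})\,\E(R^2-\cN^2)_+\\
&\geq1-\E(\cN^2-R^2)_+-CR^2z^{11/8}.
\end{align*}
Finally, $\E(\cN^2-R^2)_+\leq CR^{-10}=Cz^{5/4}$ and $R^2z^{11/8}=z^{9/8}$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{pro:qupper}}]
If $\delta>1/\kappa_n$, then $q_n(\delta)\leq1/\delta\leq\kappa_n$. Otherwise let $j\geq1$ be the first integer with $2^j\delta>1/\kappa_n$. By \eqref{eq:haar} and Lemma \ref{lem:haar},
\[
q_n(\delta)\leq q_n(2^j\delta)+C\kappa_n\sum_{i=0}^{j-1}(2^i\kappa_n\delta)^{1/8}\leq C\kappa_n .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{pro:qlower}}\label{sec:qlower}
We show that the $n$-th curve stays close to a translate of the next one. Over long distances it then fluctuates no more than the average of two Brownian motions. Write
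\[
r_n\coloneqq\fH_{n+1}-\fH_n=\cA_{n+1}-\cA_n .
\]

\begin{lemma}\label{lem:gap}
For each $p\geq2$ there is a constant $C(p)$ such that for all $n\in\N$ and $t>0$,
\[
\big\|r_n(0)-\beta^{-1}\log(n/\beta)\big\|_{L^p}\leq C(p)\,\kappa_n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be continuous, piecewise linear and compactly supported. Let $\xi$ be the test function with $\xi_j=\phi$ for $j\leq n$ and $\xi_j=0$ for $j>n$. Apply Proposition \ref{pro:gibbs} to the top $n$ curves, on an interval containing the support of $\phi$. The Cameron--Martin formula for Brownian bridges gives
\[
\E\exp\Big(\int(1-e^{-\beta\phi})\,\Ham_t(r_n)\,dx\Big)=\E\bigg[\frac{W(\fH+\xi)}{W(\fH)}\bigg]=\E\exp\big(\langle\xi,\fH\rangle-|\xi|^2/2\big).
\]
Integration by parts shows that $\langle\xi,\fH\rangle=\langle\xi,\cA\rangle+n\int\phi$. So, by \eqref{eq:SG}, the right side is at most $\exp(n\int\phi)$.

Set
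\[
\ell=1/\kappa_n,\qquad Q=\int_0^\ell\Ham_t(r_n)\,dx,\qquad\alpha=n\ell/\beta .
\]
Let $\phi$ converge boundedly to $\beta^{-1}\lambda\mathbf 1_{[0,\ell]}$, with supports in a fixed compact set. Fatou's lemma gives
\begin{equation}\label{eq:gamma}
\E\exp\big((1-e^{-\lambda})Q\big)\leq e^{\alpha\lambda}\qquad\text{for all }\lambda\in\R .
\end{equation}
By Markov's inequality, $\exp(-\alpha(e^\lambda-1-\lambda))$ bounds $\bP(Q\geq\alpha e^\lambda)$ when $\lambda>0$, and it bounds $\bP(Q\leq\alpha e^\lambda)$ when $\lambda<0$. Since $e^\lambda-1-\lambda\geq\frac13\min\{|\lambda|,\lambda^2\}$, we get
\[
\beta^{-1}\|\log(Q/\alpha)\|_{L^p}\leq C(p)\beta^{-1}\big(\alpha^{-1/2}+\alpha^{-1}\big)=C(p)\Big(\frac{\kappa_n^{1/2}}{(n\beta)^{1/2}}+\frac{\kappa_n}n\Big)\leq C(p)\kappa_n^{-1/2}.
\]
The last step uses $\kappa_n^2\leq n\beta$ and $\kappa_n^{3/2}\leq n$.

Let $\omega=\sup_{x\in[0,\ell]}|r_n(x)-r_n(0)|$. Then $\omega^p$ is a convex function of the increments of $\cA$. By \eqref{eq:harge} on finer and finer grids, $\E\omega^p$ is at most its value for independent Brownian motions. Hence $\|\omega\|_{L^p}\leq C(p)\ell^{1/2}$. By the definition of $Q$, we have $|r_n(0)-\beta^{-1}\log(Q/\ell)|\leq\omega$. Since $Q/\ell=(Q/\alpha)(n/\beta)$, the lemma follows.
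\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{pro:qlower}}]
Write $\cA_n=\frac12(\cA_n+\cA_{n+1})-\frac12r_n$. By \eqref{eq:harge}, an increment of the first term over a distance $L$ has variance at most $L/2$. Stationarity and Lemma \ref{lem:gap} therefore give
\[
v_n(L)^{1/2}\leq(L/2)^{1/2}+C\kappa_n^{-1/2}.
\]
So there is a universal $C_0\geq1$ such that $v_n(L)\leq3L/4$ for $L\geq C_0/\kappa_n$. For such $L$ we have $q_n(L)\geq1/(4L)$.

By \eqref{eq:harge} we have $\E Y_\delta^2\leq1$, so \eqref{eq:haar} shows that $q_n(\delta)\geq q_n(2\delta)$ for all $\delta>0$. Given $\delta\leq1/\kappa_n$, choose $j\geq0$ with $C_0\leq2^j\delta\kappa_n<2C_0$. Then $q_n(\delta)\geq q_n(2^j\delta)\geq\kappa_n/(8C_0)$.
\end{proof}

\begin{remark}
For fixed $t$, the bound in Lemma \ref{lem:gap} is of order $n^{-1/4}$. Taking $p=8$ and applying the Borel--Cantelli lemma, we find that $\mathcal H^t_{n+1}(0)-\mathcal H^t_n(0)=\log(n/t)+o(1)$ almost surely as $n\to\infty$. This was conjectured in \cite[Section 1.3]{DS}.
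\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:parabola}
\subsection{The cost of opening a gap}
The first step is to strengthen the bound on $F$ at paths whose gaps are far from constant. For a continuous function $f$ on $J$, define its soft minimum by
\[
\mu(f)\coloneqq-\beta^{-1}\log\Big(\frac1{|J|}\int_Je^{-\beta f}\,dx\Big).
\]
If $J'\subset J$ is an interval, then Jensen's inequality on $J'$ gives
\begin{equation}\label{eq:softmin}
\mu(f)\leq\frac1{|J'|}\int_{J'}f\,dx+\beta^{-1}\log\frac{|J|}{|J'|}.
\end{equation}
In particular, $\int_J(f-\mu(f))\,dx\geq0$.

\begin{lemma}\label{lem:penalty}
In the setting of Lemma \ref{lem:density}, let $M=\cM(\cA;\{1,\dots,K\},J)$. For $\bP_\free$-almost every $g$, writing $d_n=g_n-g_{n+1}$, we have
\[
F(g)\leq M\exp\Big(-\sum_{n=1}^{K-1}n\int_J\big(d_n-\mu(d_n)\big)\,dx\Big).
\]
\end{lemma}

\begin{proof}
On almost every fiber, $F\leq M$ holds almost everywhere for the Brownian bridge measure. This measure has full support in the fiber, and $F$ is lower semicontinuous there. So on almost every fiber, $F\leq M$ holds at every point. Let $g$ lie in such a fiber.

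Define $\xi$ by $\xi_K=0$ and $\xi_n-\xi_{n+1}=\mu(d_n)-d_n$ for $n<K$. The $n$-th gap of $g+\xi$ is the constant $\mu(d_n)$. For $n<K$ the coefficient $w_n$ is constant, so by the definition of $\mu$ the shift does not change the integral of the $n$-th interaction term. It does not change the $K$-th term either. Hence, for all $w\in\mathcal W$,
\[
\cE(g+\xi,w)=\cE(g,w)+\sum_n\int_J\xi_n\,dx=\cE(g,w)-\sum_{n<K}n\int_J\big(d_n-\mu(d_n)\big)\,dx .
\]
Choose continuous functions $0\leq\chi_j\leq1$ that vanish at both endpoints of $J$ and tend to one in its interior. Then $g+\chi_j\xi$ lies in the fiber of $g$, and $\cE(g+\chi_j\xi,w)\to\cE(g+\xi,w)$ by bounded convergence. By Fatou's lemma,
\[
\int e^{-\cE(g+\xi,w)}\,\pi_{g(x_1)}(dw)\leq\liminf_{j\to\infty}F(g+\chi_j\xi)\leq M .
\]
Combining the last two displays proves the lemma.
\end{proof}

\subsection{Restoring the parabola}
\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
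We first prove the upper bound in (i) for $t<\infty$. Write $I=[a,b]$ with $a\leq0\leq b$, and set
\[
\eta=1/s,\qquad J=[a-\eta,b+\eta],\qquad N=\lceil s^{3/4}\rceil,\qquad K=k+N .
\]
Let $F$ be the density for the top $K$ curves of $\cA$ on $J$, and let $M$ be as in Lemma \ref{lem:penalty}. Let $B$ have law $\bP_\free$ on $\Omega$, and let $\mathcal G$ be the $\sigma$-field generated by its increments on $S\times I$. Define the linear functional
\[
\Lambda(f)\coloneqq-\int_Ix\,df(x)=\int_If\,dx-bf(b)-|a|f(a).
\]
The increments of $\cA$ on $S\times I$ have Wiener density $\E[F(B)\mid\mathcal G]$. Since $\fH_n=\cA_n-x^2/2$, the Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
\cM(\fH;S,I)=\exp\Big(\frac m2\int_Ix^2\,dx\Big)\cdot\Big\|\,\E\Big[F(B)\,e^{\sum_{n\in S}\Lambda(B_n)}\,\Big|\,\mathcal G\Big]\Big\|_\infty .
\end{equation}
We bound the last factor in three steps.

\medskip
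\noindent\underline{Step 1}: We compare the curves in $S$ with the average of $N$ lower curves. Put
\[
U=\frac1N\sum_{j=k+1}^KB_j,\qquad V=\sum_{j\in S}B_j-mU,\qquad d_n=B_n-B_{n+1}.
\]
Summation by parts gives
\[
V=\sum_{n=1}^{K-1}p_nd_n,\qquad p_n=|S\cap[1,n]|-\frac mN(n-k)_+ .
\]
Note that $0\leq p_n\leq\min\{m,n\}$. Each integral in Lemma \ref{lem:penalty} is non-negative, so we may replace the coefficient $n$ there by $p_n$. Thus, almost surely,
\begin{equation}\label{eq:step1}
\log F(B)+\sum_{n\in S}\Lambda(B_n)\leq\log M+m\Lambda(U)+\sum_{n<K}p_n\Big(\Lambda(d_n)-\int_J\big(d_n-\mu(d_n)\big)\,dx\Big).
\end{equation}

\medskip
\noindent\underline{Step 2}: We show that the cost of each gap absorbs $\Lambda$, up to a boundary term. For a continuous function $f$ on $J$, let $f^-$ and $f^+$ be its averages over $[a-\eta,a]$ and $[b,b+\eta]$. Set
\[
\mathcal R(f)\coloneqq b\big(f^+-f(b)\big)+|a|\big(f^--f(a)\big).
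\]
Since $\Lambda$ vanishes on constants, we have $\Lambda(f)=\Lambda(f-\mu(f))$. Therefore
\begin{align*}
\Lambda(f)-\int_J\big(f-\mu(f)\big)\,dx&=(b+\eta)\big(\mu(f)-f^+\big)+(|a|+\eta)\big(\mu(f)-f^-\big)+\mathcal R(f)\\
&\leq\beta^{-1}|J|\log(|J|/\eta)+\mathcal R(f),
\end{align*}
where the inequality is \eqref{eq:softmin}. We have $|J|\leq3s$, and $\mathcal R$ is linear. So the right side of \eqref{eq:step1} is at most
\[
\log M+3\beta^{-1}mKs\log(3s^2)+m\Lambda(U)+\mathcal R(V).
\]

\medskip
\noindent\underline{Step 3}: We integrate out the remaining increments. The variable $\Lambda(U)$ depends only on the increments inside $I$ of curves with index greater than $k$. The variable $\mathcal R(V)$ depends only on increments outside $I$. So these are centered Gaussian variables, independent of each other and of $\mathcal G$. Their variances satisfy
\[
\operatorname{Var}\big(m\Lambda(U)\big)=\frac{m^2}N\int_Ix^2\,dx\leq\frac{m^2s^3}{3N},\qquad
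\operatorname{Var}\mathcal R(V)=\Big(m+\frac{m^2}N\Big)\frac{(a^2+b^2)\eta}3\leq m^2s .
\]
By Theorem \ref{thm:stat}, $\log M\leq CK^{5/3}s$. Hence the logarithm of the last factor in \eqref{eq:CM} is at most
\[
CK^{5/3}s+3\beta^{-1}mKs\log(3s^2)+\frac{m^2s^3}{6N}+\frac{m^2s}2 .
\]
Since $N\geq s^{3/4}$ and $K\leq(k+2)s^{3/4}$, this is at most $D\max\{1,\beta^{-1}\}s^{9/4}$. This proves the upper bound in (i) for $t<\infty$. The case $t=\infty$ follows by taking a weak limit.

\medskip
By the stationarity of $\cA$, the law of the bridge parts of $\fH$ depends on $I$ only through its length. We may therefore take $I=[-s/2,s/2]$ in (ii). The upper bound in (ii) then follows from (i), because $\cMb\leq\cM$ and $\frac12\int_Ix^2\,dx=s^3/24$.

It remains to prove the lower bounds, for any $t\in(0,\infty]$. Let $T=\sum_{n\in S}\Lambda(\fH_n)$ and $\sigma^2=m\int_Ix^2\,dx$. The increments of $\cA$ are centered, so $\E T=m\Lambda(-x^2/2)=\sigma^2$. Under $\bP_\free$, the same functional is a centered Gaussian variable with variance $\sigma^2$. By Jensen's inequality,
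\[
e^{\sigma^2}\leq\E e^T\leq\cM(\fH;S,I)\,e^{\sigma^2/2}.
\]
This is the lower bound in (i). When $I=[-s/2,s/2]$, the functional $\Lambda$ vanishes on affine functions. Then $T$ depends only on the bridge parts, and the same argument gives the lower bound in (ii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:Z}}]
Let $I=[a,b]$ be the interval, and let $L_n$ be the affine function that agrees with $\fH_n$ at $a$ and $b$. By Proposition \ref{pro:gibbs}, the bridge parts of the top $k$ curves have density
\[
f\mapsto\E\big[W(f+L)/Z\big]
\]
with respect to independent Brownian bridges. This function is lower semicontinuous by Fatou's lemma, so its essential supremum equals its supremum. It is at most $\E[Z^{-1}]$, since $W\leq1$. For $f^j_n(x)=j(k+1-n)(x-a)(b-x)$, the weight $W(f^j+L)$ increases to one as $j\to\infty$. By monotone convergence,
\[
\cMb(\fH;\{1,\dots,k\},I)=\E[Z^{-1}].
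\]
The corollary now follows from Theorem \ref{thm:main}(ii).
\end{proof}

\begin{thebibliography}{Wu24}
\bibitem[AH]{AH} A.~Aggarwal and J.~Huang, \emph{Strong characterization for the Airy line ensemble}, arXiv:2308.11908.

\bibitem[BM]{BM} S.~Bobkov and M.~Madiman, \emph{The entropy per coordinate of a random vector is highly constrained under convexity conditions}, IEEE Trans. Inform. Theory \textbf{57} (2011).

\bibitem[CHH]{CHH} J.~Calvert, A.~Hammond and M.~Hegde, \emph{Brownian structure in the KPZ fixed point}, arXiv:1912.00992.

\bibitem[CH14]{CH14} I.~Corwin and A.~Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.

\bibitem[CH16]{CH16} I.~Corwin and A.~Hammond, \emph{KPZ line ensemble}, Probab. Theory Related Fields \textbf{166} (2016).

\bibitem[Dau]{Dau} D.~Dauvergne, \emph{Wiener densities for the Airy line ensemble}, Proc. Lond. Math. Soc. \textbf{129} (2024), e12638; arXiv:2302.00097.

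\bibitem[DS]{DS} D.~Dauvergne and F.~Syed, \emph{Bulk heights of the KPZ line ensemble}, arXiv:2602.06876.

\bibitem[DM]{DM} E.~Dimitrov and K.~Matetski, \emph{Characterization of Brownian Gibbsian line ensembles}, Ann. Probab. \textbf{49} (2021).

\bibitem[Fra]{Fra} M.~Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math. \textbf{69} (1997).

\bibitem[FSS]{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, \emph{Infrared bounds, phase transitions and continuous symmetry breaking}, Comm. Math. Phys. \textbf{50} (1976).

\bibitem[Ham]{Ham} A.~Hammond, \emph{Brownian regularity for the Airy line ensemble, and multi-polymer watermelons in Brownian last passage percolation}, arXiv:1609.02971.

\bibitem[Har]{Har} G.~Harg\'e, \emph{A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces}, Probab. Theory Related Fields \textbf{130} (2004).

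\bibitem[KPZ]{KPZ} M.~Kardar, G.~Parisi and Y.-C.~Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. \textbf{56} (1986).

\bibitem[Nic]{Nic} M.~Nica, \emph{Intermediate disorder limits for multi-layer semi-discrete directed polymers}, Electron. J. Probab. \textbf{26} (2021); arXiv:1609.00298.

\bibitem[OW]{OW} N.~O'Connell and J.~Warren, \emph{A multi-layer extension of the stochastic heat equation}, Comm. Math. Phys. \textbf{341} (2016).

\bibitem[Vir]{Vir} B.~Vir\'ag, \emph{The heat and the landscape I}, arXiv:2008.07241.

\bibitem[Wu21]{Wu21} X.~Wu, \emph{Brownian regularity for the KPZ line ensemble}, arXiv:2106.08052.

\bibitem[Wu23]{Wu23} X.~Wu, \emph{Convergence of the KPZ line ensemble}, Int. Math. Res. Not. IMRN (2023).

\bibitem[Wu24]{Wu24} X.~Wu, \emph{Applications of optimal transport to Dyson Brownian motions and beyond}, arXiv:2412.17389.
\end{thebibliography}

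\end{document}
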